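\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }
\newcommand{\reals}{{\mathbb R}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\calw}{{\mathcal W}}
\newcommand{\arrows}{\rightrightarrows}
\title{{\bf Linearization of Proper Groupoids\\ by the Implicit Function Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a proper Lie groupoid is isomorphic, near any
orbit, to its linear approximation. This contains Weinstein's theorem for
regular groupoids and orbits of finite type. Near a fixed point, the implicit
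function theorem solves one integral equation on each target fibre. The
equation is invariant under left translations, so uniqueness forces the
solution to be a homomorphism to the isotropy group. Two explicit formulas then
give the linearization. No cohomology, deformation argument, or multiplicative
vector field is used.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A {\bf proper} Lie groupoid $G\arrows X$ is one in which the arrows with source
and target in any given compact set form a compact set. Along an orbit $\calo$,
such a groupoid has a linear approximation, the action groupoid of $G_\calo$ on
the normal bundle $N\calo$. Weinstein \cite[Theorem 4.1]{we} proved that the
two groupoids are isomorphic near $\calo$, provided that $G$ is {\bf regular}
(all orbits have one dimension) and $\calo$ is of {\bf finite type} (it carries
a proper function with compact critical set). He passed through \'etale
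groupoids, a rigidity theorem based on the vanishing of groupoid cohomology
\cite{cr}, and a slice theorem.

Both provisos were later removed. Zung \cite{zu} treated arbitrary fixed points
by an iterated averaging process in the manner of Grove, Karcher and Ruh
\cite{gkr}, with estimates in every $C^k$ norm. Crainic and Struchiner
\cite{cs} replaced the iteration by a Moser argument; they, and Pflaum,
Posthuma and Tang \cite{ppt}, also dispensed with finite type. Del Hoyo and
Fernandes \cite{df} obtained the theorem from compatible riemannian metrics on
the manifold of composable pairs. The simplest proof known to us is
Meinrenken's \cite{me}. It combines three results: the existence of normalized,
properly supported Haar systems; the averaging of vector fields in the tangent
groupoid, from \cite{cs}; and the functorial normal form for Euler-like vector
fields \cite{blm}, which contains the Moser argument. It produces an embedding
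of an open subgroupoid, which must then be cut down to a restriction $G_\calu$.

The proof below uses none of those three results. As Zung observed, the problem
at a fixed point $x$ is to extend the identity map of the isotropy group $K$ to
a homomorphism $f$ from nearby arrows to $K$. Let $r$ be any smooth extension.
Regard $K$ as a group of matrices, and let $\pi$ be the nearest-point
projection to $K$. On the target fibre over $y$ we solve
$$
f(g)=\mbox{const}\cdot\pi\Big(\int f(h)\,r(h^{-1}g)\,dh\Big),
$$
the constant being chosen so that the right-hand side is the identity at the
unit $1_y$. For $y=x$ the right-hand side {\em does not depend on $f$}. The
implicit function theorem therefore applies, with no derivative to compute and
nothing to estimate. If $f$ is a solution, so is $g\mapsto f(a)^{-1}f(ag)$, and
uniqueness gives $f(ag)=f(a)f(g)$.

This argument, Steps 2 and 3 in Section \ref{sec-fixed}, is the new part of the
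paper. The operator in it has precedents. De la Harpe and Karoubi \cite{hk}
corrected almost representations of compact groups by means of an almost
idempotent convolution operator, and Trentinaglia \cite{tr} corrects almost
representations of groupoids by iterated averaging in spaces of linear maps.
A finite sum followed by $\pi$ is the step of the generalized power method in
group synchronization \cite{lys}. The remaining parts are short versions of
known arguments: the coordinates near $K$ come from \cite{cs}, the linearizing
chart is Bochner's average \cite{bo}, and the passage from a slice to an orbit
is Weinstein's, viewed as in \cite{cs} as an instance of Morita invariance. We
prove all of them.

After some preliminaries we state the main theorem and prove a lemma on
submersions. We then treat fixed points, prove the slice theorem, and combine
the two. An appendix, not needed for the main theorem, recovers the additional
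information which Weinstein's proof gives for orbits of finite type.

\section{Proper groupoids and slices}
\label{sec-definition}

Manifolds are Hausdorff and second countable, neighborhoods are open, and
retractions are smooth. As in \cite{we}, $\alpha$ is the target map and $\beta$
the source map, so that $gh$ is defined when $\beta(g)=\alpha(h)$. We write
$G_A=\alpha^{-1}(A)\cap\beta^{-1}(A)$ for the restriction of $G$ to
$A\subseteq X$. In an action groupoid, $(g,v)$ is an arrow from $v$ to
$g\cdot v$.

In every Lie groupoid, the isotropy $G_x$ is a Lie group, the orbit $\calo$
through $x$ is an injectively immersed submanifold, and
$\alpha:\beta^{-1}(x)\to\calo$ is a principal $G_x$-bundle
\cite[Theorem 5.4]{mm}. In particular, $T\alpha(\ker T_g\beta)$ and
$T\beta(\ker T_g\alpha)$ are the tangent spaces to the orbit at the two ends of
an arrow $g$. Beyond this we use three textbook results.

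\begin{itemize}
\item[(A)] Every compact Lie group is isomorphic to a closed subgroup of some
$O(n)$ \cite[III.4]{bd}.

\item[(B)] A closed submanifold which is invariant under a smooth action of a
compact Lie group is an equivariant retract of an invariant neighborhood
\cite[VI.2]{br}. For a compact submanifold of euclidean space, the
nearest-point map is a retraction of the $\varepsilon$-neighborhood when
$\varepsilon$ is small.

\item[(C)] Let $E$ be a Banach space, and let $\Psi$ be a smooth $E$-valued map
defined near $(x,u_0)\in\reals^d\times E$, with $\Psi(x,u_0)=0$ and
$\partial_u\Psi(x,u_0)$ invertible. Then there is $\delta>0$ such that, for all
$y$ near $x$, the map $\Psi(y,\cdot)$ is defined on the ball $\|u-u_0\|<\delta$
and has exactly one zero there. This zero depends smoothly on $y$
\cite[Chapter XIV]{la}.
\end{itemize}

By a {\bf slice} at $x\in\calo$ we mean a submanifold $\Sigma\subseteq X$,
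transverse to all orbits, with $\Sigma\cap\calo=\{x\}$ and
$T_xX=T_x\Sigma\oplus T_x\calo$.

\begin{prop}
\label{prop-slices}
Let $G$ be proper. Then each orbit is a closed submanifold, and there is a
slice at each point $x$. For any such slice $\Sigma$, the map
$\alpha:\beta^{-1}(\Sigma)\to X$ is a submersion, and $G_\Sigma$ is a proper
Lie groupoid with fixed point $x$.
\end{prop}

\pf
The map $\alpha:\beta^{-1}(x)\to X$ is proper. Hence the injective immersion
$\calo\to X$ is proper, and so is a closed embedding. The tangent space to the
orbit at $y$ is the image of $\ker T_{1_y}\beta$ under a vector bundle map, so
transversality to the orbits is an open condition. Thus any small disc through
$x$ complementary to $\calo$ is a slice.

Let $p\in\beta^{-1}(\Sigma)$. Any tangent vector at $\alpha(p)$ has the form
$T\alpha(\xi)$ with $\xi\in T_pG$. By transversality, we can add to $\xi$ an
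element of $\ker T_p\alpha$ so as to make $T\beta(\xi)$ tangent to $\Sigma$.
So $\alpha$ is a submersion on $\beta^{-1}(\Sigma)$, and the inverse image
$G_\Sigma$ of $\Sigma$ is a Lie groupoid. It inherits properness from $G$, and
it fixes $x$ because $\Sigma\cap\calo=\{x\}$.
\qed

\section{The main theorem}
\label{sec-main}

The groupoid $G_\calo$ acts linearly on $N\calo=TX|_\calo/T\calo$ by the rule
\begin{equation}
\label{eq-normal}
g\cdot[T\beta(\xi)]=[T\alpha(\xi)],\qquad \xi\in T_gG.
\end{equation}
The action groupoid $L=G_\calo\times_\calo N\calo\arrows N\calo$ is the
{\bf linear approximation} to $G$ along $\calo$. Its restriction to the zero
section is $G_\calo$.

\begin{thm}
\label{thm-main}
For every orbit $\calo$ of a proper Lie groupoid $G\arrows X$, there are
neighborhoods $\calu$ of $\calo$ in $X$ and $\calu'$ of the zero section in
$N\calo$, and an isomorphism of Lie groupoids $G_\calu\cong L_{\calu'}$ which
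is the identity on $G_\calo$.
\end{thm}

Theorem 4.1 of \cite{we} is the case in which $G$ is regular and $\calo$ is of
finite type.

\section{Submersions near a fibre}
\label{sec-submersions}

We shall use the inverse function theorem in the following standard form.

\begin{lemma}
\label{lemma-submersion}
Let $\sigma:P\to V$ be a submersion to a euclidean space, and let $\rho$ be a
retraction of a neighborhood of $P_0=\sigma^{-1}(0)$ onto $P_0$. Then
$(\rho,\sigma)$ maps some neighborhood of $P_0$ diffeomorphically onto a
neighborhood of $P_0\times\{0\}$ in $P_0\times V$. If $P_0$ is compact, the
latter may be taken to be the product of $P_0$ with a ball.
\end{lemma}

\pf
The derivative of $(\rho,\sigma)$ is invertible at each $p\in P_0$. Fix a
distance function on $P$, and choose $\varepsilon_p>0$ such that
$(\rho,\sigma)$ is an open embedding on the ball of radius $3\varepsilon_p$
about $p$. Let $Q_p$ be the set of $q$ for which both $q$ and $\rho(q)$ are at
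distance less than $\varepsilon_p$ from $p$. If $q\in Q_p$ and $q'\in Q_{p'}$
have the same image and $\varepsilon_{p'}\leq\varepsilon_p$, then both lie in
the ball of radius $3\varepsilon_p$ about $p$, so $q=q'$. Thus
$\bigcup_pQ_p$ is the required neighborhood. If $P_0$ is compact, the image
contains a product, to which we can restrict.
\qed

\section{Fixed points}
\label{sec-fixed}

Let $x$ be a fixed point of a proper Lie groupoid $G\arrows X$. Then
$K=G_x=\alpha^{-1}(x)=\beta^{-1}(x)$ is a compact Lie group, with identity
element $e=1_x$. It acts on $V=T_xX$ by (\ref{eq-normal}), and we give $V$ an
invariant inner product.

\begin{thm}
\label{thm-fixed}
The restriction of $G$ to some neighborhood of $x$ is isomorphic to the action
groupoid $K\times B\arrows B$, where $B$ is a ball about $0$ in $V$, by an
isomorphism which is the identity on $K$.
\end{thm}

\pf
Using a chart whose derivative at $x$ is the identity, we may assume that $X$
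is a neighborhood of $x=0$ in $V$. The proper map $(\alpha,\beta)$ is closed,
and the inverse image of $(x,x)$ is $K$. Therefore
\begin{equation}
\label{eq-proper}
\mbox{every neighborhood of $K$ contains $G_\calw$ for some neighborhood
$\calw$ of $x$.}
\end{equation}

\step{1} We choose coordinates and measures. Take a retraction $r$ of a
neighborhood of $K$ in $G$ onto $K$. After replacing $r(g)$ by
$r(1_{\alpha(g)})^{-1}r(g)$, we have $r(1_y)=e$. By Lemma
\ref{lemma-submersion}, $(r,\alpha)$ identifies a neighborhood $F$ of $K$ with
the product of $K$ and a ball. In particular, $r$ identifies each
$F_y=F\cap\alpha^{-1}(y)$ with $K$.

Since $F_x=K$ is a compact group and $F$ is open, we have $1_y\in F_y$ and
$F_y^{-1}F_y\subseteq F$ for $y$ near $x$. For the same reason, an arrow $a$
from $y$ to $z$ which is near enough to $K$ satisfies $aF_y\subseteq F$ and
$a^{-1}F_z\subseteq F$, and hence
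\begin{equation}
\label{eq-translate}
aF_y=F_z .
\end{equation}

Choose an inner product on the bundle $\ker T\alpha$ along the units, and
extend it by left translations. This gives a smooth family of riemannian
measures $dh$ on the fibres of $\alpha$, preserved by left translations. We
multiply them all by one constant so that $K$ has volume $1$.

\step{2} We solve an equation on each $F_y$. By (A), regard $K\subseteq O(n)$
as a submanifold of the euclidean space $M$ of $n\times n$ matrices. Left and
right multiplications by elements of $K$ are isometries of $M$ preserving $K$,
so they commute with the nearest-point retraction $\pi$ given by (B). For a
continuous map $u:F_y\to M$ and $g\in F_y$, put
$$
(A_yu)(g)=\pi\Big(\int_{F_y}u(h)\,r(h^{-1}g)\,dh\Big),
\qquad
(S_yu)(g)=(A_yu)(1_y)^{-1}\,(A_yu)(g).
$$
Through the identification of $F_y$ with $K$, we view $u$ as an element of the
Banach space $E=C(K,M)$ with the supremum norm. The function $r|_{F_y}$ becomes
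the inclusion $\iota:K\to M$, the point $1_y$ becomes $e$, and the integral
takes the form
\begin{equation}
\label{eq-kernel}
\int_K u(l)\,\kappa(y,l,k)\,dl,\qquad k=r(g),
\end{equation}
with a smooth matrix-valued kernel $\kappa$. At $(y,u)=(x,\iota)$ it equals
$k$, so $S_yu\in E$ is defined for $(y,u)$ near $(x,\iota)$. It is a smooth
function of $(y,u)$, since (\ref{eq-kernel}) is a smooth family of bounded
operators on $E$, and it is followed only by evaluation at $e$ and by pointwise
composition with smooth maps of matrices.

For $y=x$ we have $r(h^{-1}g)=h^{-1}g$, so that
$$
(A_xu)(g)=\pi\Big(\int_K u(h)\,h^{-1}\,dh\Big)\,g .
$$
Hence $S_xu=\iota$ for {\em all} $u$ near $\iota$, and (C) applies to
$\Psi(y,u)=u-S_yu$. For $y$ near $x$ there is thus exactly one $u_y\in E$ with
\begin{equation}
\label{eq-fixed}
S_yu_y=u_y,\qquad \|u_y-\iota\|<\delta .
\end{equation}
It depends smoothly on $y$, and $u_x=\iota$. Define $f$ on the union of these
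$F_y$ by $f|_{F_y}=u_y$. The equation $u_y=S_yu_y$ shows that $f$ takes its
values in $K$. It also shows that $f$ is smooth, because (\ref{eq-kernel}) with
$u=u_y$ can be differentiated under the integral sign any number of times in
$y$ and $k$.

\step{3} We show that $f$ is multiplicative. Let $a$ be an arrow near $K$, from
$y$ to $z$, and define
$$
v(g)=f(a)^{-1}f(ag),\qquad g\in F_y.
$$
If $a\in K$, then $v=\iota$. By continuity and the compactness of $K$, we have
$\|v-\iota\|<\delta$ for all $a$ in a neighborhood of $K$. By (\ref{eq-fixed}),
$A_zu_z=c\,u_z$ for some $c\in K$. Since $h^{-1}g=(ah)^{-1}(ag)$, the change of
variable $h\mapsto ah$, permitted by (\ref{eq-translate}), gives
$$
(A_yv)(g)=f(a)^{-1}(A_zu_z)(ag)=f(a)^{-1}c\,f(ag).
$$
Dividing on the left by the value at $g=1_y$, we find $S_yv=v$. By uniqueness,
$v=u_y$. In other words,
\begin{equation}
\label{eq-hom}
f(ag)=f(a)f(g)\qquad\mbox{for all $a$ near $K$ and all $g\in F_{\beta(a)}$.}
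\end{equation}

\step{4} We linearize the base. For $y$ near $x$, set
$$
\phi(y)=\int_{F_y}f(h)\cdot\beta(h)\,dh\in V,
$$
where the dot is the action of $K$ on $V$. Since $\beta(ah)=\beta(h)$, the same
change of variable and (\ref{eq-hom}) give
\begin{equation}
\label{eq-equivariant}
\phi(\alpha(a))=f(a)\cdot\phi(\beta(a))\qquad\mbox{for all $a$ near $K$.}
\end{equation}
If $h\in F_y$ and $r(h)=k$, then $f(h)=k+O(|y|)$, while
$\beta(h)=k^{-1}\cdot y+O(|y|^2)$ by (\ref{eq-normal}), both uniformly in $k$.
The volume of $F_y$ is $1+O(|y|)$. Hence $\phi(y)=y+O(|y|^2)$, and $\phi$ is a
chart near $x$.

By (\ref{eq-proper}), we may shrink $X$ so that (\ref{eq-hom}) and
(\ref{eq-equivariant}) hold throughout $G$, and we may then identify $X$ with
$\phi(X)$. Now $(f,\beta)$ is a homomorphism from $G$ to the action groupoid
$K\times V$. By Lemma \ref{lemma-submersion}, it maps a neighborhood $F'$ of
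$K$ diffeomorphically onto $K\times B'$ for some ball $B'$. Using
(\ref{eq-proper}) again, choose a ball $B\subseteq B'$ about $0$ with
$G_B\subseteq F'$. By (\ref{eq-equivariant}), an arrow with source in $B$ also
has its target in $B$. Therefore $(f,\beta)$ maps $G_B$ diffeomorphically onto
$K\times B$.
\qed

\begin{rmk}
{\em Zung's process \cite{zu} averages $u(h)\,u(g^{-1}h)^{-1}$, an expression
in which both factors are unknown. Replacing the second factor by the fixed
kernel $r(h^{-1}g)$ separates the fibres from one another, so that $y$ is a
mere parameter. It also removes $g$ from the argument of the unknown, which is
why the supremum norm suffices to produce a smooth solution.}
\end{rmk}

\section{The slice theorem}
\label{sec-slice}

Now let $\calo$ be any orbit of a proper Lie groupoid $G$. Fix $x\in\calo$, and
write $K=G_x$ and $V=N_x\calo$.

\begin{thm}
\label{thm-slice}
Suppose that, for some slice $\Sigma$ at $x$ and some invariant neighborhood
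$B$ of $0$ in $V$, there is an isomorphism from $G_\Sigma$ to the action
groupoid $K\times B$ which is the identity on $K$. Then the conclusion of
Theorem \ref{thm-main} holds for $\calo$.
\end{thm}

\pf
We write each arrow near $G_\calo$ as a quotient of two arrows issuing from the
slice, and then do the same in $L$.

\step{1} Identify $G_\Sigma$ with $K\times B$, and let $P=\beta^{-1}(\Sigma)$.
The group $K$ acts on $P$ from the right: $pk$ is the product of $p$ with the
arrow $(k,k^{-1}\cdot\beta(p))$. The submersion $\beta:P\to V$ satisfies
$\beta(pk)=k^{-1}\cdot\beta(p)$. The $K$-orbits are the fibres of the
submersion $\alpha:P\to X$, because $\alpha(p)=\alpha(q)$ implies
$p^{-1}q\in G_\Sigma$.

Let $Q\subseteq P$ be open and invariant, and let $\calu$ be the open set
$\alpha(Q)$. Consider the map
\begin{equation}
\label{eq-division}
\{(p,q)\in Q\times Q\mid\beta(p)=\beta(q)\}\longrightarrow G_\calu,
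\qquad (p,q)\mapsto pq^{-1}.
\end{equation}
Its fibre over $g$ consists of the pairs $(gq,q)$ with $q\in Q$ and
$\alpha(q)=\beta(g)$, and so is a single orbit of the diagonal action of $K$.
It has smooth local sections $g\mapsto(g\,s(\beta(g)),\,s(\beta(g)))$, where
$s$ is any local section of $\alpha:Q\to\calu$. Finally, every composable pair
in $G_\calu$ can be written as $(pq^{-1},qw^{-1})$ with $p,q,w\in Q$, and its
product is $pw^{-1}$. Thus the Lie groupoid $G_\calu$, with its smooth
structure, is determined by the $K$-manifold $Q$ and the map $\beta:Q\to V$.

\step{2} Put $P_0=\beta^{-1}(x)$. Step 1 applies equally to $L$ and its slice
$V\subseteq N\calo$, since $L_V=K\times V$. The arrows of $L$ with source in
$V$ form the manifold $P_0\times V$, on which the source map is the projection
to $V$ and the action is $(p,v)k=(pk,k^{-1}\cdot v)$.

By (B), there is an equivariant retraction $\rho$ of an invariant neighborhood
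of $P_0$ in $P$ onto $P_0$. By Lemma \ref{lemma-submersion},
$$
j=(\rho,\beta):Q\longrightarrow P_0\times V
$$
is an open embedding on some neighborhood $Q$ of $P_0$. We make $Q$ invariant
by passing to $\bigcap_{k\in K}Qk$, which is open because $K$ is compact. The
map $j$ is equivariant and commutes with the source maps. By Step 1,
$$
pq^{-1}\longmapsto j(p)\,j(q)^{-1}
$$
is a well-defined isomorphism from $G_\calu$ to $L_{\calu'}$, where $\calu$ and
$\calu'$ are the sets of targets of $Q$ and $j(Q)$. Since $j(p)=(p,0)$ on
$P_0$, these open sets contain $\calo$ and the zero section respectively, and
the isomorphism is the identity on $G_\calo$.
\qed

\section{Proof of the main theorem}
\label{sec-mainproof}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
By Proposition \ref{prop-slices}, there is a slice $\Sigma$ at a point
$x\in\calo$, and $G_\Sigma$ is a proper Lie groupoid with fixed point $x$.
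Formula (\ref{eq-normal}) shows that the natural isomorphism
$T_x\Sigma\cong N_x\calo$ is $G_x$-equivariant. By Theorem \ref{thm-fixed},
applied to $G_\Sigma$, a neighborhood of $x$ in $\Sigma$ is a slice satisfying
the hypothesis of Theorem \ref{thm-slice}, and that theorem gives the result.
\qed

\begin{rmk}
{\em The methods of \cite{df} and \cite{me} also linearize along invariant
submanifolds consisting of many orbits. Our argument is built on a single
isotropy group, and we do not claim that extension.}
\end{rmk}

\appendix
\section{Appendix: Orbits of finite type}
\label{sec-finite}

Crainic and Struchiner \cite{cs} pointed out that the proof in \cite{we} gives
more than is stated there: finite type makes it possible to choose $\calu'$
invariant. This refinement follows from the construction above by stretching a
collar.

\begin{prop}
If $\calo$ is of finite type, the neighborhood $\calu'$ in Theorem
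\ref{thm-main} can be taken to be an $L$-invariant open disc bundle.
\end{prop}

\pf
We keep the notation of Section \ref{sec-slice}. It is enough to find an
invariant ball $D\subseteq V$, an invariant neighborhood $Q'\subseteq j(Q)$ of
$P_0\times\{0\}$, and an equivariant diffeomorphism $Q'\to P_0\times D$ which
fixes $P_0\times\{0\}$ pointwise and commutes with the projections to $V$. Its
composite with $j$ can then replace $j$, and $\calu'$ becomes
$(P_0\times D)/K$.

Take a proper function on $\calo$ with compact critical set, square it, pull it
back to $P_0$, and subtract a large constant. The result is an invariant proper
function $\tau$, bounded below, with no critical points where $\tau\geq0$. The
flow of $\nabla\tau/|\nabla\tau|^2$ for an invariant metric identifies
$\{\tau\geq0\}$ equivariantly with $Z\times[0,\infty)$, where $Z=\tau^{-1}(0)$
and $\tau$ is the second coordinate. Since $\{\tau\leq1\}$ is compact, we can
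choose $D$ so that $j(Q)$ contains the closed invariant set
$$
C=(\{\tau\leq1\}\times\overline D)\cup(P_0\times\{0\}).
$$
Let $\lambda:P_0\times V\to[0,1]$ be smooth and invariant, equal to $1$ on $C$
and to $0$ outside $j(Q)$. Let $Q'$ consist of $\{\tau\leq0\}\times D$ together
with those $(z,t,v)\in Z\times[0,\infty)\times D$ for which
$\lambda(z,\cdot,v)$ is positive on $[0,t]$. This is an open invariant subset
of $j(Q)$. Map the first part by the identity and the second by
$$
(z,t,v)\longmapsto\Big(z,\ \int_0^t\frac{ds}{\lambda(z,s,v)},\ v\Big).
$$
This is an injective equivariant local diffeomorphism, equal to the identity
where $\tau\leq1$ or $v=0$. If $\lambda(z,\cdot,v)$ has a first zero $s_0$, then
$\lambda(z,s,v)=O(s_0-s)$ and the integral diverges as $t\to s_0$. If there is
no zero, it diverges as $t\to\infty$, because $\lambda\leq1$. The image is
therefore all of $P_0\times D$.
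\qed

\end{document}
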